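# BBP formulas of degree one for π exist only in binary bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that π has a Bailey–Borwein–Plouffe formula of degree one in an integer base $B$ if and only if $B$ is a power of 2. In particular there is no decimal one. If $B$ is not a power of 2 or 3, we prove more: the numbers $B^{1/m}-\zeta$, with $\zeta$ running over all roots of unity, are multiplicatively independent. We also show that, in degree one, $\log 2$ has no decimal formula and $\log 23$ has no binary formula.

## 1. Introduction

The formula of Bailey, Borwein and Plouffe [BBP],
$$\pi=\sum_{k\ge0}\frac1{16^k}\Big(\frac4{8k+1}-\frac2{8k+4}-\frac1{8k+5}-\frac1{8k+6}\Big),$$
allows one to compute isolated binary digits of π. It raised the question of whether π has such a formula in base 10, or in any non-binary base. The same question arose for $\log 2$ in base 10 and for $\log 23$ in base 2.

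**Definition.** Let $B\ge2$ be an integer. A *BBP formula of degree one in base $B$* is a finite sum of series $\sum_{k\ge0}R(k)z^k$. Here $z=\pm B^{-r}$ with $r$ a positive integer, and $R\in\mathbb Q(k)$ has only simple rational poles, none at a nonnegative integer. Both $R$ and $z$ may vary from series to series.

This includes every series $\sum_k B^{-rk}\sum_{j=1}^q a_j/(qk+j)$ with $a_j\in\mathbb Q$, with no bound on $r$ or $q$.

### Previous results

The best exclusion result known to me is due to Borwein, Galway and Borwein [BGB]. They showed that if $b>2$ is not a perfect power, then π is not a rational combination of the numbers $\arctan(b^{-n})$. These "Machin-type" formulas are a restricted subclass of the formulas of degree one. Formulas in other bases have continued to be sought; see [BMP] and [Zu].

It is known that 23 does not lie in the group generated by 2 and the numbers $2^n\pm1$ (see [BMP]). This excludes the obvious binary formulas for $\log 23$.

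Every formula of degree one has a rational or transcendental value [ASST, La]. Padé methods give linear independence of such series over a fixed number field, but require the base to be large in terms of $q$ [DHK].

### New results

Let $\mu$ be the group of all roots of unity in $\overline{\mathbb Q}\subset\mathbb C$, and let $\mu_n$ be its subgroup of order $n$.

**Theorem 1.** *The number π has a BBP formula of degree one in base $B$ if and only if $B$ is a power of 2.*

**Theorem 2.** *Let $B\ge2$ be an integer that is not a power of 2 or of 3, and let $m\ge1$.*

*(a) The number $B$ and the numbers $B^{1/m}-\zeta$, $\zeta\in\mu$, are multiplicatively independent.*

*(b) For every nonzero periodic function $f:\mathbb Z\to\overline{\mathbb Q}$,*
$$\sum_{k\ge1}\frac{f(k)}{k}B^{-k/m}\ \notin\ \overline{\mathbb Q}+\overline{\mathbb Q}\,\pi+\overline{\mathbb Q}\log B .$$

For example, $1$, $\pi$, $\log 10$ and all the numbers $\sum_{k\ge0}10^{-k}/(k+\alpha)$, with $\alpha\in\mathbb Q\cap(0,1]$, are linearly independent over $\overline{\mathbb Q}$. So even algebraic coefficients do not produce a decimal formula for π.

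Both exceptions in Theorem 2 are necessary, because $1-(1+i)/2$ and $1-i/\sqrt3$ have arguments $-\pi/4$ and $-\pi/6$.

**Theorem 3.** *Let $b\ge2$ not be a perfect power, and let $\rho>0$ be rational. Then $\log\rho$ has a BBP formula of degree one in base $b$ if and only if it is a rational combination of the numbers $\log N_{\mathbb Q(y)/\mathbb Q}(1-y)$, where $y=\xi/\sqrt b$ and $\xi\in\mu$. In particular, $\log2$ has no such formula in base 10, and $\log 23$ has none in base 2.*

**Scope.** These theorems are unconditional. They concern formulas, and are not lower bounds for digit-extraction algorithms. Rational poles of higher order would add polylogarithms of weight at least 2. Theorems 1 and 3 extend to that case if one assumes the conjectured linear independence of different weights, which I do not prove. Irrational poles are not considered.

### Method

Broadhurst [Br] derives BBP formulas from multiplicative identities such as $w=(1+w^3)/(1-w^2)$ for $w=(1+i)/2$. These identities are the bottom rungs of his polylogarithmic ladders. We reverse this idea. By Baker's theorem, every formula of degree one for π comes from such an identity, and we show that the required identities do not exist.

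The use of primitive prime divisors follows [BGB]. Combining Baker's theorem with Galois conjugation goes back to Baker, Birch and Wirsing [BBW]. Prime divisors alone cannot prove Theorem 2, because radicals produce many units. The main new step plays two constraints against each other: the finite places force the index of the radical to be large, while the archimedean places force it to be small.

We use three classical results.

**(B) Baker's theorem** [Ba, Theorem 2.1]. If logarithms of algebraic numbers are linearly independent over $\mathbb Q$, then together with 1 they are linearly independent over $\overline{\mathbb Q}$. Choosing a basis gives the following consequence. Let the $\lambda_j$ be logarithms of algebraic numbers, and suppose that the $c_j$ and $\sum c_j\lambda_j$ are algebraic. Then $\sum T(c_j)\lambda_j=0$ for every $\mathbb Q$-linear map $T:\overline{\mathbb Q}\to\mathbb Q$.

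**(C) Prime factors of cyclotomic values** (see [Ro]). If a prime $p$ divides $\Phi_n(b)$, then $p\nmid b$ and $n=\operatorname{ord}_p(b)\,p^j$ for some $j\ge0$. If also $n\ge3$ and $p\mid n$, then $p$ is the largest prime factor of $n$, and $p^2\nmid\Phi_n(b)$.

**(Z) The Bang–Zsigmondy theorem** (see [Ro]). If $b\ge2$, $n\ge3$ and $(b,n)\ne(2,6)$, then some prime $p$ has $\operatorname{ord}_p(b)=n$.

## 2. Relations

From now on $b\ge2$ is not a perfect power. Let $G=\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$. For $h\ge1$ put
$$m=2h,\qquad \beta=b^{1/m}>0,\qquad X_h=\{\zeta/\beta:\zeta\in\mu\}.$$
The set $X_h$ is stable under $G$. Write $[z]$ for the image of $z$ in $\mathbb C\otimes_{\mathbb Z}\overline{\mathbb Q}^\times$. It vanishes exactly when $z\in\mu$. The group $G$ acts through the second factor.

A *relation* on $X_h$ is a finitely supported function $c:X_h\to\mathbb C$ such that
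$$\sum_x c(x)[1-x]\in\mathbb C\,[b].$$
Its *sequence* is the periodic function $f(k)=\sum_x c(x)(\beta x)^k$ on $\mathbb Z$. The sequence determines $c$ by Fourier inversion.

Sections 2–5 prove the following statement.

**Proposition 4.** *If $b\ge5$, then every relation is zero.*

The *level* of $x\in X_h$ is the order of the root of unity $bx^m$. A level *occurs* if it is the level of a point in the support of $c$. It is *maximal* if it divides no other level that occurs. Let $N$ be the least common multiple of the levels that occur. Then $f$ has period $mN$.

Suppose $\sigma\in G$ acts on $\mu_{mN}$ by $\zeta\mapsto\zeta^u$, and $\sigma(1/\beta)=\eta/\beta$. Applying $\sigma$ to a relation gives a relation with sequence
$$f^\sigma(k)=\eta^kf(uk).\tag{1}$$
Every $u$ prime to $mN$ arises from some $\sigma$.

**Lemma 5.** *For every $\eta\in\mu_h$, some $\sigma\in G$ fixes $\mu$ pointwise and satisfies $\sigma(1/\beta)=\eta/\beta$.*

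*Proof.* The values of $\eta$ attained by automorphisms fixing $\mu$ form a subgroup $\mu_e$ of $\mu_m$, and $\beta^e\in\mathbb Q(\mu)$. Thus the real field $\mathbb Q(\beta^e)$ is normal. The conjugates of $\beta^e$ are therefore real, and so equal $\pm\beta^e$. Hence $\beta^{2e}=b^{e/h}$ is rational, which forces $h\mid e$. ∎

Define
$$H=\begin{cases}h&\text{if }\sqrt b\in\mathbb Q(\mu_{mN}),\\ 2h&\text{otherwise.}\end{cases}$$

**Lemma 6.** *If a nonzero relation exists, then there is one, possibly for a different $h$, whose sequence is supported on a single class $k_0\bmod H$ with $\gcd(k_0,h)=1$. It satisfies*
$$c(\eta x)=\eta^{-k_0}c(x)\qquad(\eta\in\mu_h).\tag{2}$$
*If $h>1$, it also satisfies $\sum c(x)[1-x]=0$.*

*Proof.* By (1) and Lemma 5, the restriction of $f$ to any class modulo $h$ is the sequence of a relation. Choose a class $k_0$ with nonzero restriction, and put $t=\gcd(k_0,h)$. The resulting $c$ is constant on cosets of $\mu_t$. The identity $\prod_{\eta\in\mu_t}(1-\eta x)=1-x^t$ then gives a relation on $X_{h/t}$ with sequence $f(tk)/t$. So we may assume $t=1$.

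Suppose $\sqrt b\notin\mathbb Q(\mu_{mN})$. Then the automorphisms fixing $\mu_{mN}$ attain a subgroup of $\mu_m$ strictly larger than $\mu_h$, hence all of $\mu_m$. We can therefore restrict further to a class modulo $2h$. This replaces $N$ by a divisor, so the condition on $\sqrt b$ persists.

Equation (2) follows by Fourier inversion. If $h>1$, apply Lemma 5 with $\eta$ of order $h$. The resulting $\sigma$ fixes $[b]$ and multiplies $\sum c(x)[1-x]$ by $\eta^{k_0}\ne1$. Hence this sum vanishes. ∎

## 3. Primitive divisors

Let $y=\xi/\sqrt b\in X_1$ have level $n$. Then $\mathbb Q(y^2)=\mathbb Q(\mu_n)$. Define the positive integers
$$A(y)=\big|N_{\mathbb Q(y)/\mathbb Q}(y^{-1}-1)\big|,\qquad P(y)=\text{the largest divisor of $A(y)$ prime to }2n .$$
Call $y$ *split* if $y\in\mathbb Q(\mu_n)$.

If $y$ is not split, then $A(y)=\Phi_n(b)$. If it is split, then $A(y)A(-y)=\Phi_n(b)$, which is an Aurifeuillian factorization. By (C), every prime $p\mid P(y)$ has $\operatorname{ord}_p(b)=n$, and so $p\equiv1\pmod n$. At levels 1 and 2, $P(y)$ is the odd part of $b-1$ and of $b+1$ respectively.

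Write $b=b_0s^2$ with $b_0>1$ squarefree. If $y$ is split, then
$$n\text{ is an odd multiple of }\begin{cases}b_0&\text{if }b_0\equiv1\pmod4,\\2b_0&\text{otherwise.}\end{cases}\tag{3}$$
Indeed, if $n$ is odd then $\xi\in\mathbb Q(\mu_n)$, so the discriminant of $\mathbb Q(\sqrt b)$ divides $n$. If $n$ is even then $\xi\in\mathbb Q(\mu_{2n})\setminus\mathbb Q(\mu_n)$, so the discriminant divides $2n$ but not $n$.

The existence of primitive divisors in the split case is due to Schinzel [Sc]. We need a bound for their size. Put $n^*=\operatorname{lcm}(2,n)$.

**Lemma 7.** *Let $b\ge5$ and $n\ge3$. Then $P(y)\ge5n^*$, unless $(b,n,P(y))$ is one of*
$$(5,4,13),\ (5,5,11),\ (5,6,7),\ (6,12,13),\ (7,3,19),\ (12,6,7),\ (12,6,19),\ (18,4,13).$$
*In all cases $P(y)>n$.*

*Proof.* Write $A=A(y)$, $P=P(y)$ and $\varphi=\varphi(n)=\varphi(n^*)$. Let $\ell$ be the largest prime factor of $n$. By (C), $P$ equals $A$ or $A/\ell$. The second case requires that $\ell\nmid b$ and that the prime-to-$\ell$ part of $n$ divides $\ell-1$.

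We have $n^*/\varphi^2\le\prod_{p\mid n^*}p/(p-1)^2$ and $(n^*)^2/\varphi^3\le\prod_{p\mid n^*}p^2/(p-1)^3$. These give
$$5n^*\ell\le22.5\,\varphi^2,\qquad (n^*)^2\le4.5\,\varphi^3.\tag{4}$$

*Case 1: $\varphi=2$.* If $y$ is not split, then for $n=3,4,6$ the value of $P$ is respectively
$$\frac{b^2+b+1}{\gcd(3,b-1)},\qquad\frac{b^2+1}{\gcd(2,b-1)},\qquad\frac{b^2-b+1}{\gcd(3,b+1)}.$$
If $y$ is split, there are two possibilities:

- $n=4$, $b=2s^2$ and $P=2s^2\pm2s+1$;
- $n=6$, $b=3s^2$ and $P=3s^2\pm3s+1$.

Since $b$ is not a perfect power, comparison with $5n^*$ gives exactly the listed exceptions with $n\in\{3,4,6\}$.

*Case 2: $\varphi\ge4$ and $y$ is not split.* Here $A\ge(b-1)^\varphi\ge4^\varphi\ge5n^*\ell$. The last inequality follows from (4) if $\varphi\ge6$, and from $5n^*\ell\le250$ if $\varphi=4$.

*Case 3: $4\le\varphi\le10$ and $y$ is split.* By (3), $n\in\{5,12,14,15,18,20,22,30\}$. Moreover $P=A$, except possibly when $n=20$ and $b_0=2$. We have $A\ge(\sqrt b-1)^\varphi>1$. Suppose first that $b\ge10$.

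- If $\varphi=4$, then $b\ge18$ and $P>3^4>60\ge5n^*$.
- If $\varphi=6$, then $b\ge12$ and $P>2.4^6>90\ge5n^*$.
- If $\varphi\in\{8,10\}$, then $A>2^8>150\ge5n^*$. When $n=20$ and $b_0=2$, we have $b\ge18$ and $P>3^8/5>5n^*$.

For $b\in\{5,6,7\}$, the relevant prime factorizations are
$$\Phi_5(5)=11\cdot71,\quad\Phi_{15}(5)=181\cdot1741,\quad\Phi_{12}(6)=13\cdot97,\quad\Phi_{14}(7)=113\cdot911.$$
Since $A(\pm y)>1$, these primes are the values of $A$. This gives the two remaining exceptions.

*Case 4: $\varphi\ge12$ and $y$ is split.* If $b\ge10$, then $A>2^\varphi\ge22.5\varphi^2$, and (4) applies.

Let $b\in\{5,6,7\}$. By (3), the only pairs $(b,n)$ with $12\le\varphi<24$ are
$$(5,25),\quad(6,36),\quad(6,60),\quad(7,42).\tag{5}$$
We have $n^*\le\varphi^2/2$, by inspection for these pairs and by (4) for $\varphi\ge24$.

Write the conjugates of $y$ as $\xi_j/\sqrt b$, and put $S_k=\sum_j\xi_j^k$. The $\xi_j^2$ are distinct $n$-th roots of unity, so
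$$\sum_{t=0}^{n-1}|S_{1+2t}|^2=n\varphi .$$
Since $S_1\in\mathbb Q\sqrt b$, its conjugates $S_u$, for $u$ prime to $2n$, all equal $\pm S_1$. Hence $S_1^2\le n\varphi/\varphi(2n)=n^*/2$, and so $S_1\le\varphi/2$.

For $|\xi|=1$, the function $\log|\sqrt b-\xi|$ is concave in $\tau=\operatorname{Re}\xi$. Therefore
$$\log|\sqrt b-\xi|\ge\tfrac{1+\tau}2\log(\sqrt b-1)+\tfrac{1-\tau}2\log(\sqrt b+1).$$
Summing over the $\xi_j$ gives
$$A\ge\big((\sqrt b-1)^3(\sqrt b+1)\big)^{\varphi/4}>6^{\varphi/4}.$$
For $\varphi\ge24$ this exceeds $22.5\varphi^2$. For the pairs (5) we have $P=A$, and the bounds $7776,216,1296,216$ exceed the required values $250,180,300,210$. ∎

## 4. The finite places

For $x\in X_h$, the point $x^h\in X_1$ has the same level as $x$.

**Lemma 8.** *Let $b\ge2$, and let $c$ be a relation satisfying (2) with $\gcd(k_0,h)=1$. Let $x_0$ be a point of level $n$ in its support. Suppose $p^e\mid P(x_0^h)$, with $p$ prime and $e\ge1$. If $n$ is maximal, or if $p\nmid N$, then $p^e\mid h$.*

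*Proof.* Put $y=x_0^h$. Choose an embedding $\overline{\mathbb Q}\subset\mathbb C_p$ whose valuation satisfies $v(p)=1$ and $v(1-y)>0$. Since $p\nmid2nb$,
$$v(1-y)=v(1-y^{2n})=v(b^n-1)\ge e.$$

Let $t=v(h)$, and suppose $t<e$. As $p$ is odd, $x_1=\exp(h^{-1}\log y)$ converges $p$-adically. It satisfies
$$x_1^h=y,\qquad v(1-x_1)=v(1-y)-t\ge1.$$
So $x_1\in\mu_hx_0$, and $c(x_1)\ne0$ by (2).

Any support point $x$ with $v(1-x)\ne0$ has the form $\omega x_1$, where $\omega$ is a root of unity of $p$-power order. Its level is $n\cdot\operatorname{ord}(\omega^m)$. Either hypothesis therefore forces $\omega^m=1$, that is, $\omega\in\mu_{p^t}$.

If $\omega$ has order $p^j>1$, then $v(1-\omega)=1/\varphi(p^j)<1$, so $v(1-\omega x_1)=1/\varphi(p^j)$. Applying $v$ to the relation and dividing by $c(x_1)$ gives
$$0=v(1-x_1)+\sum_{j=1}^t\frac1{\varphi(p^j)}\sum_{\operatorname{ord}\omega=p^j}\omega^{-k_0}.$$
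The double sum is $0$ if $t=0$. If $t\ge1$, then $p\nmid k_0$ and the double sum is $-1/(p-1)$. So the right side is at least $1/2$, a contradiction. ∎

**Proof of Proposition 4 for $h=1$.** Suppose $c\ne0$. Lemmas 7 and 8 give $N\le2$. Lemma 8 then gives $P(y)=1$ on the whole support.

Since $b\ne3$, the numbers $b-1$ and $b+1$ are not both powers of 2. So only one level occurs, and $b$ is odd. The support lies in $\{y,-y\}$, where $y=1/\sqrt b$ or $y=i/\sqrt b$.

Adding and subtracting the conjugate relation gives
$$\big(c(y)+c(-y)\big)[1-y^2]\in\mathbb C[b],\qquad\big(c(y)-c(-y)\big)\Big[\frac{1-y}{1+y}\Big]=0.$$
The 2-adic valuation shows that $c(y)+c(-y)=0$.

The number $(1-y)/(1+y)$ is not a root of unity. For real $y$ it lies in $(0,1)$, and for imaginary $y$ its trace $2-4/(b+1)$ is not an integer. Hence $c(y)=c(-y)$, and so $c=0$. ∎

## 5. Proof of Proposition 4 for $h>1$

Let $b\ge5$, and let $c\ne0$ be as in Lemma 6, with $h>1$. Put $M=\max|f|>0$. Let $D$ be the largest divisor of $2N$ prime to $h$.

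### 5.1 The archimedean estimate

**Lemma 9.** *Let $k\in\mathbb Z$ and $d=\gcd(k,D)$.*

*(i) If $d\le2H/5$, then $|f(k)|<M$.*

*(ii) If $d\le H/3$, then $|f(k)|\le2dM/H$.*

*Proof.* We may assume $f(k)\ne0$. Then $k$ is prime to $h$, so $d=\gcd(k,mN)$. Choose $u$ prime to $mN$ with $ud\equiv k\pmod{mN}$. A corresponding conjugate $f^\sigma$ in (1) is supported on $d+H\mathbb Z$, is bounded by $M$, and satisfies $|f^\sigma(d)|=|f(k)|$.

Apply $\log|\cdot|$ to the conjugate of the equation $\sum c(x)[1-x]=0$. Expanding the logarithms gives
$$\sum_{j\in\mathbb Z\setminus\{0\}}f^\sigma(j)\frac{\beta^{-|j|}}{|j|}=0.$$
Isolate the term $j=d$, and put $\delta=d/H\le2/5$. Since $\beta^H\ge\sqrt5$, we obtain
$$|f(k)|\le M\delta F(\delta),\qquad F(\delta)=\sum_{j\ge1}5^{-j/2}\Big(\frac1{j+\delta}+\frac{5^\delta}{j-\delta}\Big).$$
Each term of $F$ increases with $\delta$. Keeping two terms and bounding the rest by a geometric series gives
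$$F(1/3)<0.47+1.71\cdot0.86<2,\qquad F(2/5)<0.46+1.91\cdot0.94<2.5.$$
Both claims follow. ∎

Since $M$ is attained, part (i) implies
$$h\le H<\tfrac52D\le5N.\tag{6}$$

### 5.2 A reformulation when $\gcd(h,2N)=1$

In this situation $D=2N$ and $\mu_{mN}=\mu_h\times\mu_{2N}$. Put
$$g(k)=\sum_{\xi\in\mu_{2N}}c(\xi/\beta)\,\xi^k,\qquad\Xi=\{\xi\in\mu_{2N}:c(\xi/\beta)\ne0\}.$$
By (2), $f(k)=hg(k)$ whenever $k\equiv k_0\pmod h$. By the Chinese remainder theorem, Lemma 9 holds for $g$ in place of $f$. When we work with $g$, we write $M$ for $\max|g|$.

The level of $\xi/\beta$ is the order of $\xi^2$. Any polynomial vanishing on $\Xi$ gives a linear recurrence for $g$. If $H=2h$, then $g$ is supported on a single parity.

Suppose $g$ is supported on the even integers. Then $c(-\xi/\beta)=c(\xi/\beta)$. Setting $\gamma(\xi^2)=2c(\xi/\beta)$ gives $g(2j)=\sum_{\theta\in\mu_N}\gamma(\theta)\theta^j$. For every valuation $v$ above a prime $p\nmid hb$, we claim that
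$$\sum_{\theta\in\mu_N}\gamma(\theta)\,v(b-\theta^h)=0.\tag{7}$$

To see this, pair $\xi$ with $-\xi$ in the relation to obtain
$$\sum_{\eta\in\mu_h}\sum_{\theta\in\mu_N}\eta^{-k_0}\gamma(\theta)\,[1-\eta^2\theta/\beta^2]=0.$$
Since $\gcd(h,2pN)=1$, all the terms of positive valuation have the same $\eta$. Now (7) follows from $\prod_\eta(1-\eta^2\theta/\beta^2)=1-\theta^h/b$.

### 5.3 The case $N\le2$

By Lemma 8, the odd part of $b-1$ divides $h$ if level 1 occurs. The odd part of $b+1$ divides $h$ if level 2 occurs.

Suppose $h$ is even. Then $D=1$, and (6) gives $H=h=2$. So $\sqrt b\in\mathbb Q(\mu_8)$, and $b$ is even. Then $b-1$ or $b+1$ divides 2, which is impossible.

So $h$ is odd. If only one level occurs, then $g(k+2)=\pm g(k)$, so $M$ is attained at $k=1$ or $k=2$. This contradicts Lemma 9(i) whenever $H\ge5$. By (6), two cases remain.

*The case $H=h\in\{3,5,7,9\}$.* Here $\sqrt b\in\mathbb Q(\mu_{4h})$, so $b=\ell s^2$, where $\ell$ is the prime dividing $h$. An odd part of $b\pm1$ that divides $h$ must then equal 1. So only one level occurs, and $b=2^a\pm1$ for some $a$. Such a $b\ge5$ is not $3\bmod 8$, so $\ell\ne3$. Thus $H\ge5$, a contradiction.

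*The case $h=3$, $H=6$.* Both levels must occur, so $b$ is odd. By Lemma 9(i), $g$ cannot be supported on the odd integers, so it is supported on the even ones. Equation (7) at $p=2$ reads
$$\gamma(1)v(b-1)+\gamma(-1)v(b+1)=0.$$
So $\gamma(-1)/\gamma(1)$ is a negative real number, and $|g(2)|>|g(0)|$. Thus $M=|g(2)|$, contradicting Lemma 9(i).

### 5.4 The case $N\ge3$: reduction to eight triples

Choose one support point $x_n$ for each maximal level $n$. The numbers $P(x_n^h)$ are pairwise coprime, so their product divides $h$ by Lemma 8.

Suppose some maximal $n\ge3$ has $P(x_n^h)\ge5n^*$. Every other maximal level $n'\ge3$ contributes a factor greater than $n'$. Hence $h\ge5N$, contrary to (6).

So every maximal level $n\ge3$ is one of the exceptions in Lemma 7. The possibilities are listed below, with semicolons separating alternatives.

| $b$ | maximal levels | $N$ | $h$ is divisible by | $h$ allowed by (6) |
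|---|---|---|---|---|
| 5 | 4 | 4 | 13 | none |
| 5 | 5 | 5 | 11 | 11 |
| 5 | 6 | 6 | 7 | 7 |
| 5 | 2, 5 | 10 | 33 | 33 |
| 5 | 5, 6 | 30 | 77 | 77 |
| 5 | 4, 6; 4, 5; 4, 5, 6 | 12; 20; 60 | 91; 143; 1001 | none |
| 6 | 12 | 12 | 13 | 13 |
| 7 | 3; 2, 3 | 3; 6 | 19 | none |
| 12 | 6 | 6 | 7 or 19 | 7, 19 |
| 18 | 4 | 4 | 13 | 13 |

To check the last column, note that the other candidates $h<5N$ all violate $H<5D/2$:

- For $N=5$ and $h=22$, we have $D=5$.
- For $N=6$ and $h=14,21,28$, we have $D=3,4,3$.
- For $N=12$ and $h=26,39,52$, we have $D=3,8,3$.
- For $(b,h)=(5,13)$ and $(7,19)$, we have $H=2h$.

### 5.5 The eight triples $(b,N,h)$

In each triple $\gcd(h,2N)=1$, so §5.2 applies. We reach a contradiction by showing that $|g(k)|<M$ for every $k$.

By Lemma 8, every prime factor of $P(x^h)$, for $x$ in the support, divides $hN$. We use this to exclude certain levels and certain Galois orbits of points $x^h$. The map $\xi/\sqrt b\mapsto\xi^h/\sqrt b$, for $\xi\in\mu_{2N}$, is a $G$-equivariant bijection. So if only one orbit remains at some level, then the numbers $\xi/\sqrt b$ of that level, with $\xi\in\Xi$, are all conjugate.

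**The triple $(18,4,13)$.** Levels 1 and 2 have $P=17$ and $19$, and do not occur. So $g(k+4)=-g(k)$. We may therefore assume $\gcd(k,8)\le4$, and Lemma 9(i) applies.

**The triples $(12,6,7)$ and $(12,6,19)$.** Levels $1,2,3$ have $P=11,13,157$, and do not occur. Only one orbit of level 6 occurs. So $\Xi$ consists of roots of $T^2\pm\sqrt3\,T+1$, for one choice of sign. This gives
$$\pm\sqrt3\,g(k)=g(k-1)+g(k+1),\qquad g(k)=g(k-2)+g(k+2),\qquad g(k+6)=-g(k).$$
Lemma 9(ii) gives $|g(j)|\le2M/7$ for $j$ prime to 6. The first two recurrences then give $|g(k)|\le4M/7$ whenever $3\mid k$. If $3\nmid k$, the third lets us assume $\gcd(k,12)\le2$, and Lemma 9(i) applies.

**The triple $(6,12,13)$.** Levels $1,2,3,4,6$ have $P=5,7,43,37,31$, and do not occur. Neither does the orbit of level 12 with $P=97$. So $\Xi$ consists of roots of one of the two factors
$$T^4+3T^2+1\pm\sqrt6\,(T^3+T)$$
of $\Phi_{24}(T)$. If $6\mid k$, the resulting recurrence and Lemma 9(ii) give
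$$3|g(k)|\le2M+2\sqrt6\cdot\tfrac2{13}M<3M.$$
If $6\nmid k$, then $g(k+12)=-g(k)$ lets us assume $\gcd(k,24)\le4$, and Lemma 9(i) applies.

**The triple $(5,6,7)$.** Here $H=14$, and Lemma 9(i) covers every $k$ with $6\nmid k$. So we may assume that $g$ is supported on the even integers. Level 3 has $P=31$ and does not occur.

Put $a=\gamma(1)$, and let $a'$ be the sum of $\gamma$ over the two primitive sixth roots of unity. Equation (7) at $p=2$ and $p=3$ gives
$$2a+\gamma(-1)=0,\qquad\gamma(-1)+a'/2=0.$$
Hence $g(0)=3a$, $g(6)=-a$ and $g(2)+g(-2)=10a$. Thus $|g(0)|$ and $|g(6)|$ are at most $3M/5$.

**The triple $(5,5,11)$.** The orbit of level 5 with $P=71$ does not occur. So for one sign $\varepsilon$,
$$\Xi\subset\{\pm1\}\cup\Big\{\varepsilon\big(\tfrac j5\big)e^{2\pi ij/5}:1\le j\le4\Big\},$$
where $\big(\frac j5\big)$ is the Legendre symbol. By the quadratic Gauss sum, every $\xi$ in this set satisfies
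$$4=\xi^2+\xi^4+\xi^6+\xi^8+\varepsilon\sqrt5\,(\xi-\xi^3-\xi^7+\xi^9).$$
For $5\nmid j$, Lemma 9(ii) bounds $|g(j)|$ by $2M/11$ if $j$ is odd, and by $4M/11$ if $j$ is even. For $5\mid k$, the recurrence then gives
$$|g(k)|\le\frac{2+4\sqrt5}{11}\,M<M.$$

**The triples $(5,10,33)$ and $(5,30,77)$.** Lemma 9(i) covers every $k\not\equiv0\pmod{2N}$. Put $e=4$ and $e=12$ respectively. Every level divides a maximal level, so $(T^{10}-1)(T^e-1)$ vanishes on $\Xi$. Thus
$$g(0)=g(10)+g(e)-g(10+e).$$
Lemma 9(ii) bounds $|g(0)|$ by $32M/33$ and $48M/77$ respectively.

This completes the proof of Proposition 4. ∎

## 6. Proofs of the theorems

For $|x|<1$ write $L(x)=\sum_{k\ge1}x^k/k=-\log(1-x)$. Then
$$L(x^t)=\sum_{\eta\in\mu_t}L(\eta x).\tag{8}$$
Write $B=b^r$, where $b$ is not a perfect power.

### Proof of Theorem 2

Here $b\ge5$. The numbers $1-\zeta B^{-1/m}$ are products of numbers $1-x$ over pairwise disjoint nonempty subsets of a single $X_h$. So Proposition 4 gives (a).

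By (a), the logarithms $i\pi$, $\log B$ and $L(\zeta B^{-1/m})$, for $\zeta\in\mu$, are linearly independent over $\mathbb Q$. By (B), together with 1 they are linearly independent over $\overline{\mathbb Q}$. Fourier expansion of $f$ writes the series in (b) as a nontrivial algebraic combination of the numbers $L(\zeta B^{-1/m})$. This proves (b). ∎

### The shape of a BBP formula

By partial fractions and shifts of the summation index, a formula of degree one is a rational number plus a rational combination of series
$$\sum_{k\ge0}\frac{z^k}{qk+j}=\frac1q\sum_{x^q=z}x^{-j}L(x),\qquad1\le j\le q.$$
By (8), its value can be written, for a suitable $h$, as
$$a_0+\sum_{x\in X_h}a(x)L(x),\qquad a_0\in\mathbb Q,\quad a(\sigma x)=\sigma(a(x))\ \ (\sigma\in G),\tag{9}$$
where $a:X_h\to\overline{\mathbb Q}$ has finite support.

Let $\operatorname{tr}:\overline{\mathbb Q}\to\mathbb Q$ send a number to the average of its conjugates. This map is $\mathbb Q$-linear and $G$-invariant, and $\operatorname{tr}1=1$.

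### Proof of Theorem 1

If $B=2^r$, group the terms of the original BBP formula in blocks of $r$. This gives a formula in base $B$.

Conversely, suppose π equals (9). Multiply by $i$ and apply (B) with $T=\operatorname{tr}$. This gives
$$i\pi=\sum_xc(x)L(x),\qquad c(x)=\operatorname{tr}(i\,a(x))\in\mathbb Q.$$
So $c$ is a nonzero relation. By Proposition 4, $b\in\{2,3\}$.

Suppose $b=3$. With $\chi(\sigma)=\sigma(i)/i$, we have $c(\sigma x)=\chi(\sigma)c(x)$. By Lemma 5, $c$ is constant on cosets of $\mu_h$. By (8), it descends to a nonzero relation on $X_1$ with the same transformation rule.

Let $y$ be a support point of maximal level $n$. Every $\sigma$ fixing $y$ has $\chi(\sigma)=1$, so $i\in\mathbb Q(y)$. This excludes $n=1$ and $n=2$, where $\mathbb Q(y)=\mathbb Q(\sqrt{\pm3})$. It also excludes split $y$, because (3) then gives $4\nmid n$.

Therefore $n\ge3$ and $A(y)=\Phi_n(3)$. By (Z), $P(y)>1$. This contradicts Lemma 8 with $h=1$. Hence $b=2$. ∎

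### Proof of Theorem 3

Suppose $\log\rho$ equals (9). Applying (B) with $T=\operatorname{tr}$ gives
$$\log\rho=\sum_x\operatorname{tr}(a(x))\,L(x).$$
The coefficients are rational and $G$-invariant. By Lemma 5 and (8), $\log\rho$ is a rational combination of the orbit sums
$$\sum_{y'\in Gy}L(y')=-\log N_{\mathbb Q(y)/\mathbb Q}(1-y),\qquad y\in X_1.$$

Conversely, such an orbit sum equals $\sum_{k\ge1}\operatorname{Tr}_{\mathbb Q(y)/\mathbb Q}(y^k)/k$. This is a BBP formula of degree one in base $b$, because $y^{2n}=b^{-n}$ when $y$ has level $n$.

The norm of $1-y$ is $A(y)$ divided by a power of $b$, and $A(y)$ is prime to $b$. For $b=10$, every such norm therefore has equal 2-adic and 5-adic valuations. This excludes $\rho=2$.

Finally let $b=2$, and suppose that $23^t$, with $t\ne0$, is a product of integer powers of these norms. Keep only the odd primes modulo which 2 has odd order. By (C), this removes all norms of even level, and keeps $A(y)$ intact at odd levels. By (3), points of odd level are not split. We obtain a finite product
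$$23^t=\prod_{n>1\text{ odd}}\Phi_n(2)^{e_n}.$$
Let $n$ be the largest index with $e_n\ne0$. Primes $p$ with $\operatorname{ord}_p(2)=n$ exist by (Z), and they divide no other factor in the product. So every such prime equals 23, and $n=11$. But $2^{11}-1=23\cdot89$, so 89 is also such a prime. This is a contradiction. ∎
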